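\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\Z{\mathbb{V}}
\def\St{\mathbb{S}}
\def\Li{\mathbb{L}}
\def\C{\mathcal{C}}
\def\Ad{\mathcal{O}}
\def\W{\mathcal{W}}
\def\T{\mathsf{T}}
\def\su{\mathsf{u}}
\def\p{\partial}
\def\dt{\partial_t}
\def\nab{\nabla}
\def\ep{\varepsilon}
\def\ls{\lesssim}
\def\id{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\title[Viscous surface waves]{The exact order of the zero surface tension limit of large viscous surface waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
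\begin{abstract}
We study a viscous incompressible layer with a free surface, under gravity, as the surface tension $\sigma$ tends to zero. For initial data of any size in scaling critical Besov spaces, we prove strong convergence on every compact subinterval of the lifespan of the solution with $\sigma=0$. The error is bounded above and below by a $K$-functional of the mean curvature of that solution. In the periodic case the same holds on $[0,\infty)$ near every global solution whose surface does not degenerate. Data with $\alpha$ additional derivatives give the rate $\sigma^\alpha$ on finite intervals and $\sigma^{\alpha/2}$ uniformly in time, until the rate saturates at $\sigma$. Both exponents are sharp.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem in Eulerian coordinates}
Let $\Sigma$ be $\R^2$ or the torus $(L_1\mathbb T)\times(L_2\mathbb T)$; the second choice is the periodic case. The fluid occupies
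\[
\Omega(t)=\{(y',y_3)\in\Sigma\times\R \mid -b(y')<y_3<\eta(t,y')\}.
\]
With the viscosity and the gravity normalized to $1$, its velocity $\su$ and its dynamic pressure $\mathsf p$ obey
\begin{equation}\label{euler}
\begin{cases}
\dt\su+\su\cdot\nab\su-\Delta\su+\nab\mathsf p=0,\quad \dv\su=0&\text{in }\Omega(t)\\
(\mathsf pI-\D\su)n=(\eta-\sigma H)n,\quad \dt\eta=\su\cdot(-\nab_*\eta,1)&\text{on }\{y_3=\eta\}\\
\su=0&\text{on }\{y_3=-b\}.
\end{cases}
\end{equation}
Here $\D\su=\nab\su+\nab\su^T$, $n$ is the outer unit normal, and $H=\dv_*(\nab_*\eta/\sqrt{1+|\nab_*\eta|^2})$. A star marks horizontal derivatives. The surface tension coefficient is $\sigma\in[0,1]$.

\subsection{Lagrangian form of the equations}
We label the particles by the slab $\Omega=\Sigma\times(-\ell,0)$. Its top is identified with $\Sigma$, and its bottom is denoted by $\Sigma_b$. Let $X(t,\cdot):\Omega\to\Omega(t)$ be the position map, $u=\su\circ X$ and $q=\mathsf p\circ X$. Set
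\[
J=\det\nab X,\quad \mathcal A=(\nab X)^{-T},\quad \C_X=J\mathcal A^T,\quad N=\p_1X\times\p_2X,\quad n=N/|N|.
\]
The operators $\nab_X,\dv_X,\D_X$ are obtained by replacing $\nab$ with $\mathcal A\nab$. Piola's identity gives $\dv(\C_Xu)=J\dv_Xu$. Let $(g^{ij})$ be the inverse of $(\p_iX\cdot\p_jX)_{i,j\le2}$, put $\gamma_X^{ij}=g^{ij}n$, and define on $\Sigma$
\[
\tau_X(u)=(\p_iX\cdot\D_Xu\,n)_{i=1,2},\qquad \nu_X(u)=n\cdot\D_Xu\,n,\qquad H_X=\gamma_X^{ij}\cdot\p_i\p_jX.
\]
Then \eqref{euler} takes the form
\begin{equation}\label{lag}
\begin{cases}
\dt u-\dv_X\D_Xu+\nab_Xq=0,\quad \dv_Xu=0,\quad \dt X=u&\text{in }\Omega\\
\tau_X(u)=0,\quad q-\nu_X(u)=X_3-\sigma H_X&\text{on }\Sigma\\
u=0&\text{on }\Sigma_b\\
(X,u)|_{t=0}=(X_0,u_0).
\end{cases}
\end{equation}
This form remains meaningful when the surface overturns.

Throughout the paper we fix
\[
2<p<3,\qquad s=3/p-1,\qquad r=2/p.
\]
We write $B^\rho=B^\rho_{p,1}$, with norm $\norm{\cdot}_\rho$ on $\Omega$ and $|\cdot|_\rho$ on $\Sigma$. The spaces $B^s(\Omega)$ for the velocity and $B^{r+1}(\Sigma)$ for the surface are critical for the Navier--Stokes scaling. They contain $B^{1/2}_{2,1}(\Omega)$ and $B^2_{2,1}(\Sigma)$, respectively.

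Since $B^{s+2}\subset C^1_b$, the bi-Lipschitz maps form an open subset of $\id+B^{s+2}(\Omega)$. (In the periodic case they are viewed as maps on $\R^2\times(-\ell,0)$.) Let $\Ad$ be the connected component of the identity. It contains the convex set of \emph{flattening maps} $(x',X_3(x))$ with $\inf\p_3X_3>0$. If $\eta_0,\,b-\ell\in B^{r+1}$ and $\inf(\eta_0+b)>0$, then $\Omega(0)$ is the image of a flattening map. To construct one, interpolate monotonically between smooth approximations of $-b$ and $\eta_0$, and add extensions of the two small remainders. When $\eta_0=0$ this map can be taken equal to the identity near $\Sigma$.

A \emph{datum} is a pair $d=(X_0,u_0)\in\Ad\times B^s$ such that $\C_{X_0}u_0$ is divergence free and has zero normal trace on $\Sigma_b$. No other compatibility condition is imposed. We identify $d$ with $(X_0-\id,u_0)$ and write $\norm d$ for its norm in $B^{s+2}\times B^s$.

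For a Banach space $Z$ and $0<T\le\infty$, let $L^1_TZ=L^1(0,T;Z)$. Let $W_TZ$ be the space of primitives of functions in $L^1_TZ$, with norm $\norm{F(0)}_Z+\norm{\dt F}_{L^1_TZ}$. Put
\[
\E_T=W_TB^s\cap L^1_TB^{s+2},\qquad \X_T=\{(u,q)\in\E_T\times L^1_TB^{s+1}\mid u=0\text{ on }\Sigma_b\}.
\]
For $T<\infty$, a \emph{solution} on $[0,T]$ is a pair $(u,q)\in\X_T$ that satisfies \eqref{lag} with $X(t)\in\Ad$ for all $t\in[0,T]$.

\subsection{Main results}
The mathematical theory of \eqref{euler} goes back to Beale, who proved local well-posedness for $\sigma=0$ \cite{B1} and small data global well-posedness for $\sigma>0$ \cite{B2}. For $\sigma=0$, global existence and decay of small solutions were established by Guo and Tice \cite{GTp,GTi}, with later improvements by Wang \cite{W} and Gui \cite{Gui}. Local theories for large data and for less regular data are due to Wu \cite{Wu} and to Ren, Xiang and Zhang \cite{RXZ}. For a half-space without surface tension, critical Besov spaces were reached by Danchin, Hieber, Mucha and Tolksdorf \cite{DHMT}, Ogawa and Shimizu \cite{OS}, and Shibata and Watanabe \cite{SW}. Our range of $p$ and our use of maximal $L^1$-regularity come from \cite{DHMT}.

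The limit $\sigma\to0$ was justified by Tan and Wang \cite{TW}, whose paper is our starting point. They take $u_0\in H^{4m}$ and $\eta_0\in H^{4m+1/2}$ with $m\ge3$, and impose $2m$ compatibility conditions. They obtain the limit on a short interval when $\eta_0$ is small in $H^{4m-1/2}$, and for all times in the periodic case when the whole datum is small. Jang, Tice and Wang \cite{JTW} proved a small data analogue for compressible layers. Wang and Xin \cite{WX} let both the viscosity and $\sigma$ vanish on a short interval, for smooth data with a Taylor sign condition over a slip bottom. These limits are obtained by compactness. We do not know of an earlier result for \eqref{euler} that covers the whole lifespan of a large solution or that determines the rate.

Let $(u^0,q^0)$ be a solution with $\sigma=0$ and datum $d^0$, and put $H^0=H_{X^0}$. For a solution $(u^\sigma,q^\sigma)$ with surface tension $\sigma$ and datum $d^\sigma$, the error is
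\[
\mathcal D_T(\sigma)=\norm{X^\sigma(0)-X^0(0)}_{s+2}+\norm{(u^\sigma-u^0,q^\sigma-q^0)}_{\X_T}.
\]
It controls $\sup_{t<T}(\norm{u^\sigma-u^0}_s+\norm{X^\sigma-X^0}_{s+2})$. We compare it with
\begin{equation}\label{K}
\mathcal K_T(\sigma)=\inf_{H^0=H_1+H_2+H_3}\Big(\norm{H_1}_{W_TB^{r-1}}+\sigma\norm{H_2}_{L^1_TB^r}+\sigma\norm{H_3}_{W_TB^{r+1}}\Big),
\end{equation}
which is computed from the limit solution alone. The first theorem covers both choices of $\Sigma$.

\begin{thm}\label{local}
For each datum $d$ and each $\sigma\in[0,1]$, the problem \eqref{lag} has a unique maximal solution. Its lifespan $T^\sigma(d)$ has a positive lower bound that is uniform in $\sigma$ and locally uniform in $d$.

Let $d^0$ be any datum and let $0<T<T^0(d^0)$. There exist $\ep,C>0$ such that, if $0<\sigma\le\ep$ and $\norm{d^\sigma-d^0}\le\ep$, then $T^\sigma(d^\sigma)>T$ and
\begin{equation}\label{main}
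C^{-1}\mathcal D_T(\sigma)\le\norm{d^\sigma-d^0}+\mathcal K_T(\sigma)\le C\,\mathcal D_T(\sigma).
\end{equation}
Moreover $\mathcal K_T(\sigma)\to0$ as $\sigma\to0$. In particular, $\mathcal D_T(\sigma)\to0$ whenever $d^\sigma\to d^0$.
\end{thm}

For the global result we take the periodic case and normalize the data by
\begin{equation}\label{avg}
\int_\Sigma X_3N_3\,dx'=0\quad\text{at }t=0.
\end{equation}
For a graph this says $\int_\Sigma\eta_0=0$, and it can always be arranged by a vertical translation. We call a global solution \emph{nondegenerate} if its bottom is the graph of $-b$ for some $b\in B^{r+1}$ and if, for all large $t$, its surface is the graph of a function $\eta(t)$ that stays in a compact subset of $\{\eta\in B^{r+1}\mid\eta>-b\}$. This requires no smallness and no bound on the velocity.

\begin{thm}\label{global}
Consider the periodic case, with data satisfying \eqref{avg}.
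\begin{enumerate}
\item Suppose that the solution with $\sigma=0$ and datum $d^0$ is global and nondegenerate. There exist $\ep,C>0$ such that, if $0<\sigma\le\ep$ and $\norm{d^\sigma-d^0}\le\ep$, then $T^\sigma(d^\sigma)=\infty$ and \eqref{main} holds with $T=\infty$. Both solutions belong to $\X_\infty$, and $\mathcal K_\infty(\sigma)\to0$ as $\sigma\to0$.
\item Let $Y$ be a flattening map that equals the identity near $\Sigma$. There exist $\delta,C>0$ such that, if $\norm{d-(Y,0)}\le\delta$, then for every $\sigma\in[0,1]$ the solution is global, $\norm{(u,q)}_{\X_\infty}\le C\norm{d-(Y,0)}$, and the surface is a graph with $|\eta(t)|_{r+1}\to0$ as $t\to\infty$. In particular, part (1) applies to all small data.
\end{enumerate}
\end{thm}

To read off the rate from the datum, let $\T_z$ be the horizontal translation by $z\in\R^2$ and set
\[
\omega_k(\rho)=\sup_{|z|\le\rho}\norm{(\T_z-1)^kd^0},\qquad k=1,2.
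\]

\begin{thm}\label{rate}
Take $d^\sigma=d^0$ in Theorem \ref{local} ($T<\infty$) or in Theorem \ref{global} ($T=\infty$), and let $\sigma$ be small.
\begin{enumerate}
\item For $T<\infty$ we have $\mathcal D_T(\sigma)\ls\sigma+\omega_1(\sigma)$. For $T=\infty$ we have $\mathcal D_\infty(\sigma)\ls\sigma+\omega_2(\sqrt\sigma)$.
\item Unless $H^0\equiv0$ on $[0,T)$, we have $\mathcal D_T(\sigma)\gtrsim\sigma$. For $T<\infty$, $\mathcal D_T(\sigma)=O(\sigma)$ if and only if $H^0\in L^1_TB^r$.
\item For each $0<\alpha<2$ there are arbitrarily small periodic data with a flat bottom, $u_0=0$ and $X_0-\id\in B^{s+2+\alpha}_{p,\infty}$, such that
\[
\sup_{t\ge0}|X^\sigma-X^0|_{r+1}\asymp\mathcal D_\infty(\sigma)\asymp\sigma^{\alpha/2}.
\]
If $\alpha<1$, the same data satisfy $\sup_{t\le T}|X^\sigma-X^0|_{r+1}\asymp\mathcal D_T(\sigma)\asymp\sigma^\alpha$ for every $0<T<\infty$.
\end{enumerate}
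\end{thm}

\begin{remark}\label{sob}
If $d^0\in B^{s+2+\alpha}_{p,\infty}\times B^{s+\alpha}_{p,\infty}$ and $0<\alpha\ne k$, then $\omega_k(\rho)\ls\rho^{\min(\alpha,k)}$. This covers $d^0\in H^{m+2}\times H^m$ with $\alpha=m-1/2$, which corresponds to $u_0\in H^m$ and $\eta_0,\,b-\ell\in H^{m+3/2}$. Thus the limit holds for $m>1/2$. The error is $O(\sigma)$ on finite intervals for $m>3/2$, and it is $O(\sigma)$ on $[0,\infty)$ in Theorem \ref{global} for $m>5/2$. For horizontally smooth data, Theorem \ref{expansion} gives an expansion to every order in $\sigma$.
\end{remark}

\begin{remark}\label{graph}
Suppose that $\xi=(X_1,X_2)|_\Sigma$ is bi-Lipschitz. Then $\eta=X_3\circ\xi^{-1}$ and $\nab_*\eta=(\nab_*X_3(\nab_*\xi)^{-1})\circ\xi^{-1}$. Composition with $\xi^{-1}$ is bounded on $B^r=(L^p,W^{1,p})_{r,1}$, and by density it is strongly continuous in $\xi\in C^1$. Hence $X\mapsto\eta\in B^{r+1}$ is continuous. So if the limit surfaces are graphs of bounded slope and $d^\sigma\to d^0$, Theorems \ref{local} and \ref{global} give $\sup_{t<T}|\eta^\sigma-\eta^0|_{r+1}\to0$.
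\end{remark}

\begin{remark}
As in \cite{TW}, the case $T=\infty$ is treated only for periodic flows. We make no claim at $T=\infty$ for solutions that degenerate. We work in critical norms and do not reprove the high-order bounds of \cite{TW}.
\end{remark}

We now describe the proofs. The curvature $h=H_X$ is treated as an independent unknown with its own evolution equation. This is in the spirit of Solonnikov's Lagrangian treatment of surface tension \cite{So}. In the resulting system $\sigma$ occurs only in the linear part. An explicit stationary Stokes flow reduces that part to the Stokes problem without surface tension and a first order parabolic equation for $h$. We deduce in Section \ref{sec lin} that it is invertible uniformly in $\sigma$. The nonlinear problem is then solved by contraction, with no loss of derivatives.

We allow an external pressure of the form $\sigma E_1+E_2+E_3$ on the surface, where the $E_i$ belong to the three spaces in \eqref{K}. The limit solution is an exact solution of the problem with surface tension $\sigma$ and external pressure $\sigma H^0$. Lipschitz dependence on the $E_i$ gives the upper bound for $\mathcal D_T$, and the normal stress condition gives the lower bound. This is done in Section \ref{sec loc} for finite $T$ and in Section \ref{sec glob} for $T=\infty$. Section \ref{sec rate} evaluates $\mathcal K_T$ by means of translation invariance, a version of the parameter trick of Angenent \cite{An}.

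\subsection{Notation}
We write $A\ls B$ for $A\le CB$, and $A\asymp B$ when $A\ls B\ls A$. The constants never depend on $\sigma$. They may depend on $p$, $\Omega$ and the fixed reference map or solution. In the linear estimates and in Lemma \ref{nonlin} they do not depend on $T$. The inhomogeneous dyadic blocks are $\Delta_j$, $j\ge0$. On the torus, $F^\circ$ is $F$ minus its mean over $\Sigma$. Repeated indices are summed.

\section{Preliminaries}

\subsection{Analytic tools}
We use the following standard facts \cite{BCD,RS,Ry}. One extension operator from $\Omega$ to $\Sigma\times\R$ is bounded on all $B^\rho$. Since $0<s<1/p$, extension by zero is bounded on $B^s$. For $\rho>0$ the trace $B^{\rho+1/p}(\Omega)\to B^\rho(\Sigma)$ is bounded and has a bounded right inverse; note that $r=s+1-1/p$. In dimension $m$,
\[
B^\alpha\cdot B^\beta\subset B^{\alpha+\beta-m/p}\quad\text{if }\alpha,\beta\le m/p\text{ and }\alpha+\beta>0.
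\]
In particular, $\mathcal M=\R+B^{s+1}(\Omega)$ is a Banach algebra, on which smooth functions operate, and
\begin{equation}\label{prod}
\begin{gathered}
\mathcal M\cdot B^\rho(\Omega)\subset B^\rho(\Omega)\quad(|\rho-s|\le1),\qquad B^s(\Omega)\cdot B^s(\Omega)\subset B^{s-1}(\Omega),\\
\mathcal M\cdot B^\rho(\Sigma)\subset B^\rho(\Sigma)\quad(r-1\le\rho\le r).
\end{gathered}
\end{equation}
By interpolation,
\begin{equation}\label{interp}
\norm u_{L^2_TB^{s+1}}\ls\norm u_{\E_T},\qquad \norm u_{L^1_TB^{s+2-2\vartheta}}\ls T^\vartheta\norm u_{\E_T}\quad(0\le\vartheta\le1).
\end{equation}

A \emph{coefficient} $c_X$ is a polynomial in $\nab X$, $J^{-1}$ and $|N|^{-1}$. Expanding in geometric and binomial series in $\mathcal M$ shows that $X\mapsto c_X$ is analytic from $\Ad$ to $\mathcal M$. Hence $X\mapsto H_X$ is analytic from $\Ad$ to $B^{r-1}$. The classical identities
\begin{equation}\label{Hid}
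H_X=-g^{ij}\p_iX\cdot\p_jn,\qquad H_XN=\p_i(|N|g^{ij}\p_jX)
\end{equation}
hold by density. If $\dt X=u$, then
\begin{equation}\label{dH}
\dt H_X=\gamma^{ij}_X\cdot\p_i\p_ju+\beta_X\nab_*u,
\end{equation}
where $\beta_X\in B^{r-1}$ is a sum of terms $c_X\nab_*^2X$.

\begin{lem}\label{freeze}
Let $c\in B^{s+1}(\Omega)$ and $x_0\in\bar\Omega$, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $[-1,1]$. Then
\[
\lim_{\rho\to0}\norm{\chi(|x-x_0|/\rho)(c-c(x_0))}_{s+1}=0,\qquad \lim_{R\to\infty}\norm{(1-\chi(|x'|/R))c}_{s+1}=0,
\]
where the second limit concerns $\Sigma=\R^2$.
\end{lem}
\begin{proof}
Both families of cutoffs are bounded in $\mathcal M$, the first one because $s+1=3/p$. For smooth, compactly supported $c$, the first norm is $O(\rho)$ and the second is eventually zero. The lemma follows by density, since $B^{s+1}\subset L^\infty$.
\end{proof}

\begin{lem}\label{relabel}
Let $X,\Phi\in\Ad$ satisfy $X(\Omega)=\Phi(\Omega)$ and $X(\Sigma)=\Phi(\Sigma)$, and put $\psi=X^{-1}\circ\Phi$. Composition with $\psi$ is an isomorphism of $B^{s+k}(\Omega)$ and of $B^{r-1+k}(\Sigma)$ for $k=0,1,2$. It leaves the equations \eqref{lag} invariant.
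\end{lem}
\begin{proof}
Since $\psi$ is bi-Lipschitz, composition is bounded on $L^p$ and $W^{1,p}$, hence on $B^s$. The formula $\nab(F\circ\psi)=\big((\nab F(\nab X)^{-1})\circ\psi\big)\nab\Phi$ and \eqref{prod} give boundedness on $B^{s+1}$, and then on $B^{s+2}$. Taking traces gives $B^r$ and $B^{r+1}$. For $B^{r-1}$, write $F=F_0+\dv_*F_1$ with $F_0,F_1\in B^r$, and use the chain rule and $(\nab\psi)^{-1}\in\mathcal M$. Exchanging $X$ and $\Phi$ gives the inverse. The invariance follows from the chain rule and the first identity in \eqref{Hid}.
\end{proof}

\subsection{Elliptic estimates}
For a vector field $v$, let $Qv=\nab\varpi$, where $\varpi=0$ on $\Sigma$ and $\int_\Omega(\nab\varpi-v)\cdot\nab\varphi=0$ for all $\varphi\in W^{1,p'}$ that vanish on $\Sigma$. Put $P=I-Q$. Thus $Qv=0$ means that $\dv v=0$ and that $v_3=0$ on $\Sigma_b$. Reflecting $\varpi$ oddly across $\Sigma$ and evenly across $\Sigma_b$ expresses $Q$ by Riesz transforms. So $Q$ is bounded on $L^p$ and on $B^s$, and $\norm\varpi_{s+1}\ls\norm v_s$. If $v_3=0$ on $\Sigma_b$, then $(Qv)_3=0$ on $\Sigma_b$, and regularity for the Laplacian gives
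\begin{equation}\label{Q}
\norm{Qv}_{W^{1,p}}\ls\norm{\dv v}_{L^p},\qquad \norm{Qv}_{\E_T}\asymp\norm v_{W_T(B^s/PB^s)}+\norm{\dv v}_{L^1_TB^{s+1}}.
\end{equation}

\begin{lem}\label{resolvent}
There is $\lambda_0\ge1$ such that, for $|\arg\lambda|\le3\pi/4$, $|\lambda|\ge\lambda_0$, $f\in L^p(\Omega)$ and $G\in W^{1,p}(\Omega)$, the problem
\[
\lambda u-\Delta u+\nab q=f,\quad\dv u=0,\quad (qI-\D u)e_3=G\text{ on }\Sigma,\quad u=0\text{ on }\Sigma_b
\]
has a unique solution in $W^{2,p}\times W^{1,p}$. It satisfies
\[
|\lambda|\norm u_{L^p}+\norm u_{W^{2,p}}+\norm q_{W^{1,p}}\ls\norm f_{L^p}+|\lambda|^{1/2}\norm G_{L^p}+\norm G_{W^{1,p}}.
\]
If $\lambda=\lambda_0$ and $G=0$, then also $\norm u_{s+2}+\norm q_{s+1}\ls\norm f_s$.
\end{lem}
\begin{proof}
For $\Sigma=\R^2$, unique solvability and the first estimate are due to Abe \cite{Abe} and Abels \cite{Ab}. On the torus, uniqueness follows from the $L^2$ energy identity. By density we may take smooth data that are trigonometric polynomials in $x'$. The variational solution is then of the same type. Let $\chi_R=\chi(|x'|/R)$ and apply the estimate on $\R^2$ to
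\[
\Big(\chi_Ru-e_3\int_{-\ell}^{x_3}u\cdot\nab\chi_R\,dx_3,\ \ \chi_Rq\Big).
\]
The data of this pair differ from $\chi_R(f,G)$ by terms of size $O(1/R)$ supported in $|x'|\ls R$. Dividing by $R^{2/p}$ and letting $R\to\infty$ gives the periodic estimate.

For the last claim, differentiate horizontally and recover the vertical derivatives from the equations. This shows that $f\mapsto(u,q)$ is bounded from $W^{1,p}$ to $W^{3,p}\times W^{2,p}$. Now interpolate.
\end{proof}

\subsection{Extension results}
\begin{lem}\label{lift}
For $k=1,2$ there are linear operators $\mathcal R_k:B^{\rho+1-k}(\Omega;\R^2)\to B^\rho(\Omega;\R^3)$, bounded for all $\rho>0$, with $Q\mathcal R_k=0$. For $F\in B^{s+1}$ they satisfy
\[
\mathcal R_1F=(F,0)\text{ on }\Sigma_b,\qquad \mathcal R_2F=0\text{ on }\Sigma\cup\Sigma_b,\qquad \p_3\mathcal R_2F=(F,0)\text{ on }\Sigma.
\]
\end{lem}
\begin{proof}
Let $F_j$ be the dyadic blocks of the extension of $F$. Put $z_1=-\ell$ and $z_2=0$, and choose $\psi_k\in C_c^\infty(-\ell/2,\ell/2)$ with $\psi_k(y)=y^k/k!$ near $0$. Define
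\[
\Psi_j=2^{-jk}\psi_k(2^j(x_3-z_k))F_j(x',z_k),\qquad \mathcal R_kF=\sum_j(\p_3\Psi_j,-\dv_*\Psi_j).
\]
Each term is divergence free and tangent to $\Sigma_b$. By Bernstein's inequality its $W^{m,p}$ norm is $\ls2^{j(m+1-k)}\norm{F_j}_{L^p}$ for every $m\ge0$. Interpolation and summation give the bounds. The traces are read off term by term.
\end{proof}

Let $\Lambda$ be a horizontal Fourier multiplier with a smooth positive radial symbol that equals $|\xi|$ for $|\xi|\ge c_0$. On the torus we take $c_0>0$ below the first nonzero frequency. Let $\chi_0(x_3)$ be a cutoff that equals $1$ near $0$ and has small support. For a function $\theta$ on $\Sigma$ set
\[
\phi=e^{x_3\Lambda}\Lambda^{-1}\theta,\qquad \W\theta=\tfrac12\chi_0\,(x_3\nab\phi-\phi e_3),\qquad \Pi\theta=\chi_0\,\p_3\phi.
\]
On functions with spectrum in an annulus $|\xi|\asymp2^j$, the usual kernel bound \cite[Chapter 2]{BCD} gives
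\begin{equation}\label{kernel}
\|e^{-t|\nab_*|^{\pm1}}\|_{L^p\to L^p}\ls e^{-ct2^{\pm j}}\qquad(t\ge0).
\end{equation}

\begin{lem}\label{quasi}
On $\Sigma$ we have $\D\W\theta=0$, $\Pi\theta=\theta$ and $\W\theta=-\frac12\Lambda^{-1}\theta\,e_3$. Moreover,
\begin{gather*}
\norm{\W\theta}_{s+2}+\norm{\Pi\theta}_{s+1}\ls|\theta|_r,\\
\norm{\W\theta}_s+\norm{\dv\W\theta}_{s+1}+\norm{\nab\Pi\theta-\dv\D\W\theta}_s\ls|\theta|_{r-2}.
\end{gather*}
\end{lem}
\begin{proof}
Where $\chi_0=1$, a direct computation gives
\[
\D\W\theta=x_3\nab^2\phi,\qquad\dv\W\theta=\tfrac12x_3\Delta\phi,\qquad\nab\Pi\theta-\dv\D\W\theta=-x_3\nab\Delta\phi.
\]
This yields the traces. For $\theta_j=\Delta_j\theta$ and all $m\ge0$, \eqref{kernel} gives
\[
2^j\norm{\W\theta_j}_{W^{m,p}}+\norm{\Pi\theta_j}_{W^{m,p}}\ls2^{j(m-1/p)}\norm{\theta_j}_{L^p}.
\]
For large $j$ the corresponding $\phi$ is harmonic. The two error terms are then supported away from $\Sigma$, so they are $O(e^{-c2^j})\norm{\theta_j}_{L^p}$ in every $W^{m,p}$. Interpolate and sum over $j$.
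\end{proof}

\subsection{Parabolic estimates}
\begin{lem}\label{parab}
Let $\rho\in\R$ and $\sigma\in[0,1]$.
\begin{enumerate}
\item For $T\le1$, the solution of $\dt h-\frac\sigma2\Lambda^{-1}\Delta_*h=k$ satisfies
\[
\norm h_{W_TB^\rho}+\sigma\norm h_{L^1_TB^{\rho+1}}\ls|h(0)|_\rho+\norm k_{L^1_TB^\rho}.
\]
\item On the torus, for any $T$ and data of mean zero, the solution of $\dt\zeta+\frac12\Lambda^{-1}(1-\sigma\Delta_*)\zeta=k$ satisfies
\[
\norm\zeta_{W_TB^\rho}+\norm{(1-\sigma\Delta_*)\zeta}_{L^1_TB^{\rho-1}}\ls|\zeta(0)|_\rho+\norm k_{L^1_TB^\rho}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{kernel}, on the $j$th block the two semigroups decay like $e^{-c\sigma2^jt}$ and $e^{-c(2^{-j}+\sigma2^j)t}$. The exceptions are the finitely many low blocks in (1), where the semigroup is bounded for $t\le1$. Integrate Duhamel's formula in $t$ and sum over $j$. The equations then bound the time derivatives.
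\end{proof}

We also use the theorem of Da Prato and Grisvard \cite{DG}; see also \cite{DHMT}. Let $-A$ generate an analytic semigroup on $Z$, let $\lambda_0$ exceed its growth bound, and let $0<\vartheta<1$. The space $Z_\vartheta=(Z,D(A))_{\vartheta,1}$ has the equivalent norm
\[
\norm a_Z+\int_{\lambda_0}^\infty\lambda^{\vartheta-1}\norm{A(\lambda+A)^{-1}a}_Z\,d\lambda.
\]
For $T\le1$, the solution of $\dt u+Au=f$ satisfies
\begin{equation}\label{DG}
\norm u_{W_TZ_\vartheta}+\norm{Au}_{L^1_TZ_\vartheta}\ls\norm{u(0)}_{Z_\vartheta}+\norm f_{L^1_TZ_\vartheta}.
\end{equation}

\section{Uniform well-posedness of the linear $\sigma$-problem}\label{sec lin}

For $Y\in\Ad$ define
\[
\St_Y(u,q)=\big(\dt u-\dv_Y\D_Yu+\nab_Yq,\ Q(\C_Yu),\ \tau_Y(u),\ (q-\nu_Y(u))|_\Sigma,\ P(\C_Yu(0))\big).
\]
Let $\mathbb G_T$ be the space of traces on $\Sigma$ of $W_TB^{s-1}\cap L^1_TB^{s+1}$, with the quotient norm. By \eqref{prod}, \eqref{Q} and Piola's identity, $\St_Y$ is bounded from $\X_T$ to
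\[
\Y_T=L^1_TB^s\times\{w\in\E_T\mid Qw=w,\ w_3|_{\Sigma_b}=0\}\times\mathbb G_T\times L^1_TB^r\times PB^s.
\]
We write $\iota\theta=(0,0,0,\theta,0)$ and $\iota_0a=(0,0,0,0,a)$. For $U=(u,q,h)$ put
\[
\Li^\sigma_YU=\big(\St_Y(u,q)+\sigma\iota h,\ \dt h-\gamma_Y^{ij}\cdot\p_i\p_ju,\ h(0)\big).
\]
This operator acts from the space $\X^\sigma_T$ with norm
\[
\norm U_{\X^\sigma_T}=\norm{(u,q)}_{\X_T}+\norm h_{W_TB^{r-1}}+\norm{\sigma h}_{L^1_TB^r}
\]
to $\Y_T^+=\Y_T\times L^1_TB^{r-1}\times B^{r-1}$. The components of $F\in\Y^+_T$ are denoted by $F^1,\dots,F^7$.

\begin{thm}\label{linear}
For each $Y\in\Ad$ there are $T_Y\in(0,1]$ and $C_Y$ such that, for all $T\le T_Y$ and $\sigma\in[0,1]$, the operator $\Li_Y^\sigma:\X_T^\sigma\to\Y_T^+$ is an isomorphism whose inverse has norm at most $C_Y$. The same holds for $\St_Y:\X_T\to\Y_T$.
\end{thm}
The last assertion follows from the case $\sigma=0$, where $\Li^0_Y$ is triangular.

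\subsection{The flat Stokes problem}
We first invert $\St_\id$ for $T\le1$. Let $Z=PL^p$ and
\[
D(A)=\{u\in Z\cap W^{2,p}\mid u|_{\Sigma_b}=0,\ \tau_\id(u)=0\},\qquad Au=-\Delta u+\nab q,
\]
where $q\in W^{1,p}$ is determined by $q=2\p_3u_3$ on $\Sigma$ and $Au\in Z$. By Lemma \ref{resolvent}, $-A$ generates an analytic semigroup. We enlarge $\lambda_0$ beyond its growth bound.

We claim that $Z_{s/2}=PB^s$. The inclusion $Z_{s/2}\subset PB^s$ follows from $D(A)\subset W^{2,p}$. Conversely, let $a\in PB^s$. Extend it by zero below $\Sigma_b$, and then by $(-a_1,-a_2,a_3)(x',-x_3)$ above $\Sigma$. The extension is divergence free and lies in $B^s$. Its $L^p$ modulus of continuity $\mu$ therefore satisfies $\int_0^1\epsilon^{-s-1}\mu(\epsilon)\,d\epsilon\ls\norm a_s$. Mollify it at the scale $\epsilon=\lambda^{-1/2}$, with a kernel supported in $\{x_3>0\}$. The result $a_\epsilon$ is divergence free, vanishes on $\Sigma_b$, and satisfies
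\[
\norm{a-a_\epsilon}_{L^p}+\epsilon\norm{\nab a_\epsilon}_{L^p}+\epsilon^2\norm{\nab^2a_\epsilon}_{L^p}\ls\mu(\epsilon).
\]
The field $\lambda(\lambda+A)^{-1}a-a_\epsilon$ solves the problem of Lemma \ref{resolvent} with $f=\lambda(a-a_\epsilon)+\Delta a_\epsilon$ and $G=\D a_\epsilon e_3$. Hence
\[
\norm{A(\lambda+A)^{-1}a}_{L^p}=\norm{a-\lambda(\lambda+A)^{-1}a}_{L^p}\ls\mu(\lambda^{-1/2}),
\]
which proves the claim.

Now let $F\in\Y_T$, and let $G\in W_TB^{s-1}\cap L^1_TB^{s+1}$ be an extension of $F^3$ of comparable norm. Put
\[
u^1=F^2-\mathcal R_1(F^2_1,F^2_2),\qquad u^2=u^1+\mathcal R_2\big(G-(\p_3u^1_i+\p_iu^1_3)_{i=1,2}\big).
\]
Let $q^2$ be an extension of $F^4+2\p_3u_3^2|_\Sigma$. By Lemma \ref{lift}, $\norm{(u^2,q^2)}_{\X_T}\ls\norm F_{\Y_T}$. Subtracting this pair reduces the problem to $F^2=F^3=F^4=0$. We absorb $QF^1$ into the pressure and are left with
\[
\dt u+Au=PF^1,\qquad u(0)=F^5.
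\]
This problem has a unique solution. The claim, \eqref{DG} and the last estimate in Lemma \ref{resolvent} give $\norm{(u,q)}_{\X_T}\ls\norm F_{\Y_T}$.

\subsection{The flat problem with surface tension}
By Lemma \ref{quasi} and \eqref{Q}, for every $T$,
\begin{equation}\label{Werr}
\begin{split}
\norm{\St_\id(\W\theta,\Pi\theta)-\iota\theta}_{\Y_T}&\ls\norm\theta_{W_TB^{r-2}}+\norm\theta_{L^1_TB^{r-2}},\\
\norm{(\W\theta,\Pi\theta)}_{\X_T}&\ls\norm\theta_{W_TB^{r-2}}+\norm\theta_{L^1_TB^r}.
\end{split}
\end{equation}
Put $\theta=-\sigma h$ and $(u,q)=(v,\tilde q)+(\W\theta,\Pi\theta)$. Then $\Li^\sigma_\id U=F$ is equivalent to
\begin{align}
&\dt h-\tfrac\sigma2\Lambda^{-1}\Delta_*h=F^6+\Delta_*v_3,\qquad h(0)=F^7,\label{split1}\\
&\St_\id(v,\tilde q)=(F^1,\dots,F^5)-\big(\St_\id(\W\theta,\Pi\theta)-\iota\theta\big).\label{split2}
\end{align}
Given $v\in\E_T$ with $T\le1$, solve \eqref{split1}. Lemma \ref{parab} with $\rho=r-1$ and with $\rho=r-2$, together with \eqref{interp}, gives
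\[
\norm h_{W_TB^{r-1}}+\sigma\norm h_{L^1_TB^r}\ls\norm F+\norm v_{\E_T},\qquad \norm h_{W_TB^{r-2}}\ls\norm F+T^{1/2}\norm v_{\E_T}.
\]
Then solve \eqref{split2} for a new $v$. By the second bound and \eqref{Werr}, this affine map is a contraction for small $T$, independently of $\sigma$. Its fixed point satisfies $\norm{(v,\tilde q)}_{\X_T}\ls\norm F$. The first bound and \eqref{Werr} now prove Theorem \ref{linear} for $Y=\id$.

For $\Sigma=\R^2$, the a priori estimate extends to every linear map $Y(x)=Mx$ with $\det M>0$. Indeed, write $M=OR$, where $O$ is a rotation and $R$ is upper triangular with positive diagonal. The substitution $\tilde u(Rx)=O^Tu(x)$ gives the flat problem in a slab of depth $R_{33}\ell$, up to a constant invertible matrix acting on $F^3$. The norms of $F^2$ in the two problems are equivalent by \eqref{Q}, because the Piola transform preserves $PB^s$. Also $\norm{u(0)}_s\asymp\norm{F^2(0)}_s+\norm{F^5}_s$ in both problems.

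\subsection{The proof of Theorem \ref{linear}}
Let $U\in\X_T^\sigma$ and $F=\Li_Y^\sigma U$, with $T$ small. The main task is the a priori estimate $\norm U\ls\norm F$.

\emph{Step 1: localization.} Let $x_0\in\bar\Omega$ and $M=\nab Y(x_0)$. On triples supported in a small ball around $x_0$, the operator $\Li^\sigma_Y-\Li^\sigma_M$ has arbitrarily small norm. This follows from Lemma \ref{freeze} and \eqref{prod}. For the second component we also use \eqref{Q} and
\[
\dv((\C_Y-\C_M)u)=(\C_Y-\C_M)_{ji}\p_ju_i.
\]
Hence the a priori estimate holds for such triples. In the periodic case we regard them as defined on $\R^2\times(-\ell,0)$, and we use $P$ and $Q$ of that slab. If $\Sigma=\R^2$, the same argument with $M=I$ applies to triples supported in $\{|x'|>R\}$ for large $R$.

Choose a finite smooth partition of unity $\{\phi\}$ subordinate to these sets, and apply the estimate to each $\phi U$. For the second component write $\C_Yu=a+F^2$ with $Qa=0$. Since $\dv(\phi a)=a\cdot\nab\phi$, \eqref{Q} gives
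\[
\norm{Q(\phi\,\C_Yu)}_{\E_T}\ls\norm{F^2}_{\E_T}+\norm a_{W_TL^p}+\norm a_{L^1_TB^{s+1}}.
\]
The commutators with $\phi$ in the other components contain one derivative fewer of $u$ or $q$, and they do not contain $h$. Also $\norm{u(0)}_s\ls\norm F$. By \eqref{prod} we obtain
\begin{equation}\label{lower}
\norm U\ls\norm F+\norm u_{L^1_TB^{s+1}}+\norm{\dt u}_{L^1_TL^p}+\norm q_{L^1_TW^{1,p}}.
\end{equation}

\emph{Step 2: the lower order terms.} On the torus let $\norm\cdot_\sharp$ be the $L^2$ norm. On $\R^2$ let it be the $\ell^p$ sum of the $L^2$ norms on the cells $\Omega_m=(m+[0,1]^2)\times(-\ell,0)$, $m\in\mathbb Z^2$. H\"older's inequality and mollification give
\begin{equation}\label{ehr}
\norm f_\sharp\ls\norm f_{L^p}\le\epsilon\norm f_s+C_\epsilon\norm f_\sharp.
\end{equation}
Write $q=q_0+q_1$, where $q_1$ is an extension of $q|_\Sigma=F^4+\nu_Y(u)-\sigma h$. Then
\[
\dt u+\nab_Yq_0=f:=F^1+\dv_Y\D_Yu-\nab_Yq_1.
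\]
By \eqref{prod},
\[
\norm{q_1}_{W^{1,p}}+\norm f_{L^p}\ls\norm{F^1}_s+|F^4|_r+\norm u_{2+s/2}+\sigma|h|_{r-s/2}.
\]
By \eqref{interp} and the analogous interpolation for $h$, the time integral of the right side is $\ls\norm F+T^{s/4}\norm U$.

Put $\tilde f=\C_Yf-\dt F^2$. Since $Q\dt a=0$,
\[
\int_\Omega J\mathcal A^T\mathcal A\nab q_0\cdot\nab\varphi=\int_\Omega\tilde f\cdot\nab\varphi\qquad\text{for all }\varphi\in W^{1,p'}\text{ with }\varphi|_\Sigma=0.
\]
This implies $\norm{\nab q_0}_\sharp\ls\|\tilde f\|_\sharp$. On the torus, take $\varphi=q_0$. On $\R^2$, take $\varphi=e^{-\kappa|x'-m|}q_0$ with a small fixed $\kappa>0$, and absorb the derivative of the weight by Poincar\'e's inequality in $x_3$. This gives
\[
\norm{\nab q_0}_{L^2(\Omega_m)}^2\ls\sum_{m'}e^{-\kappa|m-m'|}\|\tilde f\|^2_{L^2(\Omega_{m'})},
\]
and Young's inequality in $\ell^{p/2}$ applies. The equation then bounds $\norm{\dt u}_\sharp$ as well. Inserting these bounds in \eqref{lower}, and using \eqref{ehr} for $\dt u$ and $\nab q$, we find
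\[
\norm U\le C_\epsilon\norm F+(C\epsilon+C_\epsilon T^{s/4})\norm U.
\]
We choose $\epsilon$ small and then $T$ small to get the a priori estimate.

\emph{Step 3: existence.} The map $Y\mapsto\Li_Y^\sigma$ is continuous in operator norm, uniformly in $\sigma$ and $T$. By compactness, the a priori estimate therefore holds with a common constant and a common time along a path in $\Ad$ from $\id$ to $Y$. Since $\Li^\sigma_\id$ is onto, so is $\Li^\sigma_Y$, by the method of continuity. \qed

\section{Local in time theory}\label{sec loc}

\subsection{Preliminaries}
Let
\[
E=(E_1,E_2,E_3)\in\Z_T:=W_TB^{r-1}\times L^1_TB^r\times W_TB^{r+1}.
\]
The \emph{$(\sigma,E)$-problem} is \eqref{lag} with the normal stress condition replaced by
\begin{equation}\label{defect}
q-\nu_X(u)=X_3-\sigma(H_X-E_1)+E_2+E_3.
\end{equation}
Here we allow every $d\in\Ad\times B^s$ and impose the initial velocity in the form $P(\C_{X_0}(u(0)-u_0))=0$. For a datum this is the same as $u(0)=u_0$. Restriction to a time subinterval does not increase the norm of $\Z_T$.

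Fix $Y\in\Ad$. For $X=X_0+\int_0^tu$, define $\St_X$ by the same formula as $\St_Y$, with $X_0$ in the last component. Put
\[
\mathcal N_1=(\St_Y-\St_X)(u,q),\qquad\mathcal N_2=\dt H_X-\gamma_Y^{ij}\cdot\p_i\p_ju-\beta_Y\nab_*u,
\]
and
\[
[u,q]_T=\norm{\dt u}_{L^1_TB^s}+\norm u_{L^2_TB^{s+1}}+\norm u_{L^1_TB^{s+2}}+\norm q_{L^1_TB^{s+1}}.
\]
We have $[u,q]_T\ls\norm{(u,q)}_{\X_T}$. For a fixed pair, $[u,q]_T\to0$ as $T\to0$.

\begin{lem}\label{nonlin}
Let $0<T\le\infty$. There is $\delta_Y>0$ with the following property. On the convex set where $\delta:=\norm{X_0-Y}_{s+2}+[u,q]_T<\delta_Y$, the map
\[
(X_0,u,q)\mapsto(\mathcal N_1,\mathcal N_2)\in\Y_T\times L^1_TB^{r-1}
\]
is smooth, and each of its derivatives is bounded on bounded sets. It vanishes when $(u,q)=0$, and its derivative with respect to $(u,q)\in\X_T$ has norm $\ls\delta$.
\end{lem}
\begin{proof}
We have $\sup_t\norm{X-Y}_{s+2}\le\delta$. Let $c$ stand for a coefficient evaluated at $X$ or $Y$, and $\tilde c$ for a difference $c_X-c_Y$. Both are smooth functions of $(X_0,u)$ with values in $L^\infty_T\mathcal M$, with bounded derivatives, and $\norm{\tilde c}_{L^\infty_T\mathcal M}\ls\delta$. By \eqref{Q}, \eqref{dH} and Piola's identity, the terms to be estimated are
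\[
\begin{array}{ll}
c\,\p(\tilde c\,\p u),\quad\tilde c\,\p(c\,\p u),\quad\tilde c\,\p q,\quad\dt(\tilde cu)=\tilde c\,\dt u+c\,\p u\,u&\text{in }L^1_TB^s,\\[2pt]
\tilde c\,\p u&\text{in }L^1_TB^{s+1},\\[2pt]
\dt(\tilde c\,\p u)=\tilde c\,\p\dt u+c\,\p u\,\p u&\text{in }L^1_TB^{s-1},\\[2pt]
\tilde c\,\nab_*^2u,\quad\tilde c\,\nab_*^2Y\,\nab_*u,\quad c\,\nab_*^2(X-Y)\,\nab_*u&\text{in }L^1_TB^{r-1}(\Sigma),
\end{array}
\]
together with $\tilde c(0)u(0)$ in $B^s$ and $\tilde c(0)\p u(0)$ in $B^{s-1}$. By \eqref{prod}, each is a bounded multilinear expression. For $c\,\p u\,u$ and $c\,\p u\,\p u$ we put both copies of $u$ in $L^2_TB^{s+1}$. Every displayed term has two factors of norm $\ls\delta$, so at least one of them remains after differentiation. The two initial terms are linear in $u$, and $\tilde c(0)=O(\delta)$ does not depend on $u$.
\end{proof}

\subsection{Local well-posedness uniformly in $\sigma$}
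\begin{prop}\label{short}
Let $d_*\in\Ad\times B^s$. There are $T_*,\ep>0$ such that, for $T\le T_*$, $\sigma\in[0,1]$ and $\norm{d-d_*}+\norm E_{\Z_T}<\ep$, the $(\sigma,E)$-problem has a solution on $[0,T]$. The map $(d,E)\mapsto(u,q)\in\X_T$ is smooth, and its derivatives of each order are bounded uniformly in $\sigma$. For any $d$ and $E$, solutions are unique on any interval.
\end{prop}
\begin{proof}
Write $d_*=(Y,v_*)$. With $h=H_X-E_1$, the problem reads $\Li^\sigma_YU=\mathcal F(U;d,E)$, where
\begin{multline*}
\mathcal F=\big(\mathcal N_1+\iota(X_3+E_2+E_3)+\iota_0P(\C_{X_0}u_0),\\
\mathcal N_2+\beta_Y\nab_*u-\dt E_1,\ H_{X_0}-E_1(0)\big).
\end{multline*}
Every solution gives an element $U\in\X^\sigma_T$, by \eqref{dH} and \eqref{defect}. Note that $\mathcal F$ involves neither $\sigma$ nor $h$. For smooth $\beta'$ we have
\[
\norm{\beta_Y\nab_*u}_{L^1_TB^{r-1}}\ls\big(|\beta_Y-\beta'|_{r-1}+T^{1/2}|\beta'|_r\big)\norm u_{\E_T}.
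\]
Together with Lemma \ref{nonlin}, this shows that
\begin{equation}\label{lip}
\norm{D_U\mathcal F}\ls\norm{X_0-Y}_{s+2}+[u,q]_T+o(1).
\end{equation}
Here and below, $o(1)$ tends to zero with $T$ and does not depend on $\sigma$.

Let $(u_*,q_*)=\St_Y^{-1}\iota_0P(\C_Yv_*)$ on $[0,T_Y]$. Let $h_*\in B^r$ be independent of time, and put $U_*=(u_*,q_*,h_*)$. Lemma \ref{nonlin} gives
\[
\norm{\mathcal F(U_*;d,E)-\Li^\sigma_YU_*}_{\Y^+_T}\ls\ep+|h_*-H_Y|_{r-1}+T|h_*|_r+o(1).
\]
On the ball of radius $\kappa$ about $U_*$, the right side of \eqref{lip} is $\ls\ep+\kappa+o(1)$. We choose $\kappa$ small, then $h_*$ close to $H_Y$, and then $\ep$ and $T_*$ small. By Theorem \ref{linear}, $(\Li^\sigma_Y)^{-1}\mathcal F$ maps this ball into itself with Lipschitz constant $1/2$, for every $\sigma$. This gives the solution. The inverse of $\Li_Y^\sigma-D_U\mathcal F$ has norm at most $2C_Y$, so the implicit function theorem gives the smoothness and the uniform bounds.

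Suppose that two solutions agree up to time $t_0$. Restart at $t_0$ with $Y=X(t_0)$. On a short interval, \eqref{lip} is small on the segment that joins them. By Theorem \ref{linear} they agree on that interval. Uniqueness follows.
\end{proof}

\subsection{The limit as $\sigma\to0$: the proof of Theorem \ref{local}}\label{proof local}
Proposition \ref{short} with $E=0$ gives the first paragraph of the theorem. Now fix the solution $(u^0,q^0)$ on $[0,T]$.

\emph{Step 1: the limit solution solves a $\sigma$-problem.} By \eqref{dH}, $H^0\in W_TB^{r-1}$. Take $H_3=\sum_{j\le m}\Delta_jH^0$ and $H_2=0$ in \eqref{K}. Letting first $\sigma\to0$ and then $m\to\infty$ shows that $\mathcal K_T(\sigma)\to0$.

For $\sigma>0$, choose a splitting in \eqref{K} such that $E^\sigma=(H_1,\sigma H_2,\sigma H_3)$ satisfies
\[
\norm{E^\sigma}_{\Z_T}\le2\mathcal K_T(\sigma).
\]
If $\mathcal K_T(\sigma)=0$, then $H^0=0$ and we take $E^\sigma=0$. We also put $E^0=0$. Since $\sigma E^\sigma_1+E^\sigma_2+E^\sigma_3=\sigma H^0$, the pair $(u^0,q^0)$ solves the $(\sigma,E^\sigma)$-problem.

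\emph{Step 2: stability.} We prove the following statement.
\begin{quote}
$(S_T)$\quad There is $\ep>0$ such that, for $0\le\sigma\le\ep$ and $\norm{d-d^0}+\norm E_{\Z_T}<\ep$, the $(\sigma,E)$-problem has a solution on $[0,T]$. The map $(d,E)\mapsto(u,q)\in\X_T$ is smooth, and its derivatives of each order are bounded uniformly in $\sigma$.
\end{quote}
The curve $d^0(t)=(X^0(t),u^0(t))$, $0\le t\le T$, is compact in $\Ad\times B^s$. Cover it by finitely many of the balls in Proposition \ref{short}, with their radii halved. We obtain $\ep_0>0$ and a partition $0=t_0<\dots<t_m=T$ with the following property. On $[t_k,t_{k+1}]$ the solution map is defined on the ball of radius $\ep_0$ about $(d^0(t_k),0)$, with bounds uniform in $\sigma$. For small $\sigma$, Step 1 and uniqueness show that this map sends $(d^0(t_k),E^\sigma)$ to $(u^0,q^0)$. Consequently
\[
\norm{d(t_{k+1})-d^0(t_{k+1})}\le C\big(\norm{d(t_k)-d^0(t_k)}+\norm{E-E^\sigma}_{\Z_T}\big)
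\]
as long as $(d(t_k),E)$ lies in that ball. For small $\ep$ this is the case for all $k$, by induction. Composing the $m$ solution maps proves $(S_T)$.

\emph{Step 3: the upper bound.} For small $\sigma$ and small $\norm{d^\sigma-d^0}$, both $(d^\sigma,0)$ and $(d^0,E^\sigma)$ lie in the ball of $(S_T)$. Their images are $(u^\sigma,q^\sigma)$ and $(u^0,q^0)$. The mean value inequality gives $\mathcal D_T(\sigma)\ls\norm{d^\sigma-d^0}+\mathcal K_T(\sigma)$.

\emph{Step 4: the lower bound.} Write $H^\sigma=H_{X^\sigma}$. Subtracting the two normal stress conditions gives
\begin{equation}\label{sH}
\sigma H^\sigma=G_2+G_3,\qquad G_2=q^0-q^\sigma+\nu_{X^\sigma}(u^\sigma)-\nu_{X^0}(u^0),\qquad G_3=X^\sigma_3-X^0_3.
\end{equation}
By Step 3, $X^\sigma(t)$ is uniformly close to $X^0(t)$, which stays in a compact subset of $\Ad$. So \eqref{prod} and \eqref{dH} give
\begin{equation}\label{sH2}
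\norm{H^0-H^\sigma}_{W_TB^{r-1}}+\norm{G_2}_{L^1_TB^r}+\norm{G_3}_{W_TB^{r+1}}\ls\mathcal D_T(\sigma).
\end{equation}
The splitting $H^0=(H^0-H^\sigma)+G_2/\sigma+G_3/\sigma$ shows that $\mathcal K_T(\sigma)\ls\mathcal D_T(\sigma)$. Finally, $\norm{d^\sigma-d^0}\le\mathcal D_T(\sigma)$ by definition. \qed

\section{Global in time theory}\label{sec glob}

In this section $\Sigma$ is a torus and $Y$ is a flattening map that equals the identity near $\Sigma$. Thus $\beta_Y=0$ and $\gamma_Y^{ij}\cdot\p_i\p_ju=\Delta_*u_3$. We choose the cutoff $\chi_0$ in $\W$ and $\Pi$ with support inside the strip where $Y=\id$, so that \eqref{Werr} holds for $\St_Y$.

\subsection{Preliminaries}
\begin{lem}\label{halfline}
For all $T<\infty$,
\[
\norm{(u,q)}_{\X_T}\ls\norm{\St_Y(u,q)}_{\Y_T}+\norm u_{L^1_TB^s}.
\]
Moreover, there is a bounded linear map $F\mapsto(\tilde u,\tilde q,f)$ from $\Y_\infty$ to $\X_\infty\times L^1_\infty B^s$ such that $\St_Y(\tilde u,\tilde q)=F+(f,0,0,0,0)$ and $Q(\C_Yf)=0$.
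\end{lem}
\begin{proof}
Let $t_j=jT_Y/3$. Let $\varrho_j$, $j\ge0$, be translates of one smooth function, supported in $[t_{j-1},t_{j+1}]$, with sum $1$ on $[0,\infty)$. For the estimate, apply Theorem \ref{linear} to $\varrho_j(u,q)$ and sum over $j$.

For the second claim, let $(u_j,q_j)$ solve the Stokes problem on $[t_{j-1},t_{j+2}]\cap[0,\infty)$ with data $\varrho_j(F^1,\dots,F^4)$. The last component of the data is $F^5$ for $j=0$ and zero otherwise. Extend $(u_j,q_j)$ by zero to earlier times. Let $\tilde\varrho_j$ be translates of one smooth function, equal to $1$ for $t\le t_{j+1}$ and to $0$ for $t\ge t_{j+2}$. Set $(\tilde u,\tilde q)=\sum\tilde\varrho_j(u_j,q_j)$ and $f=\sum\tilde\varrho_j'u_j$. Where $\tilde\varrho_j'\ne0$ we have $Q(\C_Yu_j)=\varrho_jF^2=0$.
\end{proof}

\subsection{Global estimates for the linear problem}
For $k$ and $\zeta_0$ of mean zero, consider
\begin{equation}\label{glin}
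\St_Y(u,q)=F+\iota\theta,\qquad\theta=(1-\sigma\Delta_*)\zeta,\qquad\dt\zeta=u_3^\circ+k,\qquad\zeta(0)=\zeta_0.
\end{equation}

\begin{prop}\label{glinear}
The problem \eqref{glin} has a solution that depends linearly on $(F,k,\zeta_0)$ and satisfies, uniformly in $\sigma\in[0,1]$,
\[
\norm{(u,q)}_{\X_\infty}+\norm\zeta_{W_\infty B^{r+1}}+\norm\theta_{L^1_\infty B^r}\ls\norm F_{\Y_\infty}+\norm k_{L^1_\infty B^{r+1}}+|\zeta_0|_{r+1}.
\]
\end{prop}
\begin{proof}
Subtract the pair $(\tilde u,\tilde q)$ of Lemma \ref{halfline}. The remaining sources are $-f$ in the momentum equation and $k+\tilde u_3^\circ$ in the equation for $\zeta$. At each time they form admissible initial data, since $Q(\C_Yf)=0$. By Duhamel's principle and Minkowski's inequality, it is enough to treat $F=\iota_0a$ and $k=0$. Then $u_3$ has mean zero on $\Sigma$.

With $\zeta=\zeta_0+\int_0^tu_3$ and $h=\Delta_*\zeta$, the problem reads $\Li_Y^\sigma U=(\iota_0a+\iota\zeta,0,\Delta_*\zeta_0)$. Theorem \ref{linear} and a contraction solve it on intervals of a fixed length, hence on every $[0,T]$. Let $\mathcal Z$ be the left side of the desired estimate, taken on $[0,T]$, and let $\mathcal Z_0=\norm a_s+|\zeta_0|_{r+1}$.

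\emph{Step 1: reduction to the energy.} Put $v=u-\W\theta$. By Lemma \ref{halfline} and \eqref{Werr},
\[
\norm{(v,q-\Pi\theta)}_{\X_T}\ls\norm a_s+\norm\theta_{W_TB^{r-2}}+\norm\theta_{L^1_TB^{r-2}}+\norm u_{L^1_TB^s}.
\]
Since $\dt\theta=(1-\sigma\Delta_*)u_3$, we have $\norm\theta_{W_TB^{r-2}}\ls\mathcal Z_0+\norm u_{L^1_TB^{s+1}}$. Also $\dt\zeta+\frac12\Lambda^{-1}\theta=v_3$. So Lemma \ref{parab}(2) and \eqref{Werr} give
\[
\mathcal Z\ls\mathcal Z_0+\norm u_{L^1_TB^{s+1}}+\norm\theta_{L^1_TB^{r-2}}.
\]
We now regard $u$ as a field on the domain $Y(\Omega)$ and set
\[
\mathcal E=\norm u_{L^2}^2+\norm\zeta_{L^2}^2+\sigma\norm{\nab_*\zeta}_{L^2}^2.
\]
By compactness of the embeddings, $\norm u_{s+1}\le\epsilon\norm u_{s+2}+C_\epsilon\norm u_{L^2}$ and $|\theta|_{r-2}\le\epsilon|\theta|_r+C_\epsilon\norm\theta_{H^{-2}}$. Since $\norm\theta_{H^{-2}}\ls\norm\zeta_{L^2}$, we conclude that
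\begin{equation}\label{Zest}
\mathcal Z\ls\mathcal Z_0+\int_0^T\sqrt{\mathcal E}\,dt.
\end{equation}

\emph{Step 2: decay of the energy.} Testing the equation with $u$ gives $\mathcal E'=-\norm{\D u}_{L^2}^2$, and Korn's inequality gives $\norm{\D u}_{L^2}\asymp\norm u_{H^1}$. Next we test with
\[
w=(\p_3\Psi,-\dv_*\Psi),\qquad\Psi=\chi_0e^{x_3\Lambda}\nab_*\Lambda^{-3}\theta.
\]
This field is divergence free, and $w_3=\Lambda^{-1}\theta$ on $\Sigma$. Therefore
\[
\frac d{dt}\int u\cdot w=-\|\Lambda^{-1/2}\theta\|_{L^2}^2-\frac12\int\D u:\D w+\int u\cdot\dt w.
\]
By Plancherel's theorem and the trace theorem,
\[
\norm w_{H^1}\ls\norm\theta_{H^{-1/2}},\qquad\norm w_{L^2}\ls\norm\theta_{H^{-3/2}}\ls\sqrt{\mathcal E},\qquad\norm{\dt w}_{L^2}\ls\norm{\dt\theta}_{H^{-3/2}}\ls\norm u_{H^1}.
\]
So for a small fixed $\kappa>0$, the functional $\tilde{\mathcal E}=\mathcal E+\kappa\int u\cdot w$ satisfies
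\[
\tilde{\mathcal E}\asymp\mathcal E,\qquad\tilde{\mathcal E}'\le-c\,\mathcal I,\qquad\mathcal I:=\norm u_{H^1}^2+\norm\theta_{H^{-1/2}}^2.
\]
As in \cite{GTp,TW}, we recover the energy from the dissipation by interpolation. H\"older's inequality on the Fourier side and $1+\sigma|\xi|^2\le(1+\sigma|\xi|^2)^{3/2}$ give
\[
\int_\Sigma\theta\zeta\ls\norm\theta_{H^{-1/2}}^{3/2}\norm\zeta_{H^{3/2}}^{1/2}.
\]
Since $B^{r+1}\subset H^{3/2}$ on the torus, $\mathcal E\ls\mathcal I^{3/4}\mathcal Z^{1/2}$ on $[0,T]$. Thus $\tilde{\mathcal E}'\le-c\mathcal Z^{-2/3}\tilde{\mathcal E}^{4/3}$, that is, $(\tilde{\mathcal E}^{1/6})'\le-c\mathcal Z^{-2/3}\tilde{\mathcal E}^{1/2}$. Integration yields
\[
\int_0^T\sqrt{\mathcal E}\,dt\ls\mathcal Z^{2/3}\mathcal Z_0^{1/3}.
\]
With \eqref{Zest} this gives $\mathcal Z\ls\mathcal Z_0$, independently of $T$.
\end{proof}

\subsection{Global well-posedness near equilibrium}
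\begin{prop}\label{small}
There is $\delta>0$ such that, for $\sigma\in[0,1]$ and $\norm{d-(Y,0)}+\norm E_{\Z_\infty}<\delta$, the $(\sigma,E)$-problem has a global solution. The map $(d,E)\mapsto(u,\nab q)\in\E_\infty\times L^1_\infty B^s$ is smooth, vanishes at $((Y,0),0)$, and has derivatives bounded uniformly in $\sigma$. If $E=0$, then $|X_3^\circ(t)|_{r+1}\to0$ as $t\to\infty$.
\end{prop}
\begin{proof}
Put
\[
\Xi=(1-\sigma\Delta_*)^{-1}\big(E_3+\sigma E_1-\sigma(H_X-\Delta_*X_3)\big)^\circ.
\]
The operators $(1-\sigma\Delta_*)^{-1}:B^{r+1}\to B^{r+1}$ and $\sigma(1-\sigma\Delta_*)^{-1}:B^{r-1}\to B^{r+1}$ are bounded uniformly in $\sigma$. Also $\dt(H_X-\Delta_*X_3)=\mathcal N_2$. Given $(u,q)$, apply the solution operator of Proposition \ref{glinear} to
\[
F=\mathcal N_1+\iota E_2+\iota_0P(\C_{X_0}u_0),\qquad k=\dt\Xi,\qquad\zeta_0=X_3^\circ(0)+\Xi(0).
\]
By Lemma \ref{nonlin} with $T=\infty$, this defines a contraction of a small ball in $\X_\infty$, uniformly in $\sigma$. The fixed point depends smoothly on $(d,E)$, as in Proposition \ref{short}. At the fixed point $\zeta=X_3^\circ+\Xi$, and so
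\[
\theta=(X_3-\sigma(H_X-E_1)+E_3)^\circ.
\]
Adding the missing mean to $q$ gives \eqref{defect}.

The function $\zeta$ converges in $B^{r+1}$ and lies in $L^1_\infty B^r$, so its limit is zero. The horizontal part of $N$ is linear in $\nab_*X_3$. Hence for $E=0$,
\[
|\Xi|_{r+1}\ls|H_X-\Delta_*X_3|_{r-1}\ls\delta|X_3^\circ|_{r+1}.
\]
It follows that $|X_3^\circ|_{r+1}\ls|\zeta|_{r+1}\to0$.
\end{proof}

\subsection{Relaxation of nondegenerate solutions}
\begin{lem}\label{relax}
Let a solution with $\sigma=0$ be global and nondegenerate, and let \eqref{avg} hold. Then $b>0$, and $|\eta(t)|_{r+1}+\norm{\su(t)}_{H^1(\Omega(t))}\to0$ along a sequence of times tending to infinity.
\end{lem}
\begin{proof}
Since $\dt J=0$ and the bottom is fixed, the divergence theorem shows that \eqref{avg} holds at all times. Multiplying the momentum equation by $Ju$ gives
\[
\frac d{dt}\int_\Omega J\Big(\frac{|u|^2}2+X_3\Big)+\frac12\int_\Omega J|\D_Xu|^2=0.
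\]
The integral of $JX_3$ is bounded. Korn's constant for $\Omega(t)$ is stable under $C^1$-small changes of $\eta$, so by compactness it is bounded for large $t$. Hence $\int_j^{j+3}\norm\su_{H^1}^2\,dt\to0$ as $j\to\infty$.

Choose $t_j\in[j,j+1]$ with $\norm{\su(t_j)}_{H^1}\to0$. Along a subsequence, $\eta(t_j)\to\eta_\infty>-b$ in $B^{r+1}$. The kinematic condition gives $\int_j^{j+3}\norm{\dt\eta}_{L^2}\,dt\to0$. So along this subsequence $\eta(t)\to\eta_\infty$ uniformly for $t\in[j,j+3]$, first in $L^2$ and then, by compactness, in $B^{r+1}$.

Let $V:\Sigma\to\R^2$ be smooth. Let $\chi(y)$ be a smooth function that equals $1$ near the graph of $\eta_\infty$ and $0$ near the bottom. Put $\varphi=(-\p_3(\chi V),\dv_*(\chi V))$. On these time intervals, for large $j$,
\[
\frac d{dt}\int_{\Omega(t)}\su\cdot\varphi=\int_{\Omega(t)}\Big(\su\otimes\su:\nab\varphi-\frac12\D\su:\D\varphi\Big)-\int_\Sigma\eta\dv_*V.
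\]
Integrate over $[t_j,t_{j+2}]$, whose length is at least $1$, and pass to the limit. We get $\int_\Sigma\eta_\infty\dv_*V=0$. Thus $\eta_\infty$ is constant, and it is zero by \eqref{avg}.
\end{proof}

\subsection{The limit as $\sigma\to0$: the proof of Theorem \ref{global}}
We first recover the pressure from its gradient. Consider a solution of \eqref{lag}, for any $\sigma$, that satisfies \eqref{avg}. As above, \eqref{avg} persists in time. By \eqref{Hid},
\[
\int_\Sigma(q-\nu_X(u))N_3=\int_\Sigma(X_3-\sigma H_X)N_3=0.
\]
Since $\int_\Sigma N_3=|\Sigma|$, the mean $\bar q$ of $q$ over $\Sigma$ is
\begin{equation}\label{mean}
\bar q=\frac1{|\Sigma|}\int_\Sigma\big(\nu_X(u)-(q-\bar q)\big)N_3,\qquad\text{while }\norm{q-\bar q}_{s+1}\ls\norm{\nab q}_s.
\end{equation}
So $q\in L^1_\infty B^{s+1}$ is a locally Lipschitz function of $(X_0,u,\nab q)$, as long as $X(t)$ has compact closure in $\Ad$. Part (2) now follows from Proposition \ref{small} and Remark \ref{graph}.

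For part (1), Lemma \ref{relax} gives $b>0$. Let $Y$ be a flattening map onto $\{-b<y_3<0\}$ that equals the identity near $\Sigma$, and take $\delta$ from Proposition \ref{small}. Put $\Phi=Y+\bar\eta(t_*)e_3$, where $\bar\eta$ is an extension of $\eta$ that vanishes on $\Sigma_b$. Since $H^1\subset B^s$, Lemma \ref{relax} provides a time $t_*$ such that
\[
\norm{\Phi-Y}_{s+2}+\norm{\su(t_*)\circ\Phi}_s<\delta/2.
\]
The maps $\Phi$ and $X^0(t_*)$ have the same image and the same top. Relabel the particles by the fixed map $\psi=X^0(t_*)^{-1}\circ\Phi$. The state $d^0(t_*)$ then becomes $(\Phi,\su(t_*)\circ\Phi)$.

Let $\sigma$ and $\norm{d-d^0}+\norm E_{\Z_\infty}$ be small. By Section \ref{proof local}, the solution of the $(\sigma,E)$-problem exists on $[0,t_*]$, and $d(t_*)$ is close to $d^0(t_*)$. By Lemma \ref{relabel}, Proposition \ref{small} applies to its relabelling from time $t_*$ on. Undoing the relabelling, we obtain $(S_\infty)$, with $\nab q\in L^1_\infty B^s$ in place of $q$.

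In particular $u^0\in\E_\infty$, and $X^0(t)$ converges to an element of $\Ad$. So $H^0\in W_\infty B^{r-1}$, by \eqref{dH}. Steps 1, 3 and 4 of Section \ref{proof local} now apply with $T=\infty$. In Step 3 we use \eqref{mean} to bound $q^\sigma-q^0$. \qed

\section{The rate of convergence}\label{sec rate}

Let $T$ be finite as in Theorem \ref{local}, or infinite as in Theorem \ref{global}. Let $\mathcal H_\sigma(d,E)\in W_TB^{r-1}$ be the curvature of the solution of the $(\sigma,E)$-problem. By $(S_T)$ and \eqref{dH}, it is smooth near $(d^0,0)$, with derivatives bounded uniformly for small $\sigma$. The equations are invariant under horizontal translations. So uniqueness gives, for small $z$,
\begin{equation}\label{equiv}
\T_z\mathcal H_\sigma(d,E)=\mathcal H_\sigma(\T_zd,\T_zE).
\end{equation}

\subsection{Upper bounds and saturation}
\begin{proof}[Proof of Theorem \ref{rate}(1)]
The identity
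\[
\T_{mz}-1=m(\T_z-1)+\sum_{j<m}(\T_{jz}-1)(\T_z-1)
\]
gives $\omega_1\le2\norm{d^0}/m+m\omega_2$ for all integers $m\ge1$. Hence
\begin{equation}\label{landau}
\omega_1^2\ls\norm{d^0}\,\omega_2.
\end{equation}
By \eqref{equiv}, Taylor's formula and \eqref{landau}, for small $z$,
\[
\norm{(\T_z-1)^kH^0}_{W_TB^{r-1}}\ls\omega_k(|z|),\qquad k=1,2.
\]
Let $H^0_\rho$ be the horizontal convolution of $H^0$ with an even mollifier supported in $|z|\le\rho$. The first derivatives of the mollifier have integral zero. Its second derivatives are even and have integral zero. Therefore
\[
\norm{H^0-H^0_\rho}_{W_TB^{r-1}}+\rho^k\norm{H^0_\rho}_{W_TB^{r-1+k}}\ls\omega_k(\rho)+\rho^k,\qquad k=1,2.
\]
For $T<\infty$, take $k=1$, $\rho=\sigma$, $H_2=H^0_\rho$ and $H_3=0$ in \eqref{K}. For $T=\infty$, take $k=2$, $\rho=\sqrt\sigma$, $H_2=0$ and $H_3=H^0_\rho$. The claim follows from \eqref{main}.
\end{proof}

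\begin{proof}[Proof of Theorem \ref{rate}(2)]
Since $\mathcal D_T$ increases with $T$, we may assume $T<\infty$. Clearly $\mathcal K_T(\sigma)\le\sigma\norm{H^0}_{L^1_TB^r}$. Conversely, estimating the three terms of any splitting gives
\[
\sum_{j\le m}2^{jr}\norm{\Delta_jH^0}_{L^1_TL^p}\ls(1+2^m\sigma)\frac{\mathcal K_T(\sigma)}\sigma.
\]
Letting $\sigma\to0$ and then $m\to\infty$ yields $\norm{H^0}_{L^1_TB^r}\ls\liminf_{\sigma\to0}\mathcal K_T(\sigma)/\sigma$. Both assertions follow from \eqref{main}.
\end{proof}

\subsection{Sharpness of the exponents}
\begin{proof}[Proof of Theorem \ref{rate}(3)]
Let $\xi_j=2\pi2^j/L_1$. For a small $\delta>0$ take $u_0=0$ and
\[
X_0=\id+\delta e_3\sum_{j\ge1}\xi_j^{-r-1-\alpha}\cos(\xi_jx_1)\chi_0(2^jx_3).
\]
The $j$th term of the sum has $B^{s+2+\rho}$ norm $\ls2^{j(\rho-\alpha)}$ for $\rho\ge0$. So $X_0-\id\in B^{s+2+\alpha}_{p,\infty}$, $\norm{d^0}\ls\delta$, and $\omega_k(\rho)\ls\delta\rho^\alpha$ for $k>\alpha$. Condition \eqref{avg} holds, and Theorem \ref{global} applies with $Y=\id$. Part (1) gives the upper bounds. It remains to bound $\mathcal P_T:=\sup_{t<T}|X^\sigma-X^0|_{r+1}\ls\mathcal D_T(\sigma)$ from below.

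\emph{Step 1: high frequencies persist when $\sigma=0$.} Let $\xi=\xi_j$, and let a hat denote the Fourier coefficient at $(\xi,0)$. Note that $|\hat F|\ls\xi^{-\rho}|F|_\rho$. We claim that there is $c>0$ such that, for small $\delta$,
\begin{equation}\label{persist}
\xi^{r-1}|\hat H^0(t)|\ge c\,\delta\xi^{-\alpha}\qquad\text{for }0\le t\le c\xi.
\end{equation}
Write $\mathcal H_0(d,0)=\mathcal Ld+\mathcal Q(d)$, where $\mathcal L$ is the derivative at the equilibrium. Both parts commute with translations. On the ball of radius $\norm{d^0}$ we have $\norm{D\mathcal Q}\ls\delta$ and $\norm{D^2\mathcal Q}\ls1$. By \eqref{landau},
\[
\norm{(\T_z-1)^2\mathcal Q(d^0)}_{W_\infty B^{r-1}}\ls\delta\,\omega_2(|z|)+\omega_1(|z|)^2\ls\delta^2|z|^\alpha.
\]
Taking $z=(\pi/\xi,0)$ gives $\xi^{r-1}|\widehat{\mathcal Q(d^0)}(t)|\ls\delta^2\xi^{-\alpha}$ for all $t$.

Next, $\mathcal Ld^0=\Delta_*\zeta$, where $(u,q,\zeta)$ solves \eqref{glin} with $\sigma=0$, $F=0$, $k=0$ and $\zeta_0=X_3(0)|_\Sigma$. The Fourier modes of this problem decouple. The energy identity for one mode, Korn's inequality and the trace theorem give $\xi\int_0^\infty|\hat u_3(t,0)|^2\,dt\ls|\hat\zeta_0|^2$. Hence
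\[
|\hat\zeta(t)-\hat\zeta_0|\ls(t/\xi)^{1/2}|\hat\zeta_0|.
\]
Since $|\hat\zeta_0|\asymp\delta\xi^{-r-1-\alpha}$, this proves \eqref{persist}. We now fix $\delta$.

\emph{Step 2: they are damped when $\sigma>0$.} We have $|H^\sigma(t)-H^0(t)|_{r-1}\ls\mathcal P_T$ for $t<T$. Average \eqref{persist} over $[0,T']$, where $T'\le\min(T,c\xi)$, and use \eqref{sH} and \eqref{sH2}. We obtain
\[
\xi^{-\alpha}\ls\mathcal P_T+\Big(\frac1{\sigma\xi T'}+\frac1{\sigma\xi^2}\Big)\mathcal D_T(\sigma).
\]
Let $M$ be a large constant. For $T=\infty$, take $T'=c\xi$ and $\xi\asymp M\sigma^{-1/2}$. Then
\[
M^{-\alpha}\sigma^{\alpha/2}\ls\mathcal P_\infty+M^{-2}\sigma^{\alpha/2}.
\]
For $T<\infty$ and $\alpha<1$, take $T'=T$ and $\xi\asymp M/\sigma$. Then
\[
M^{-\alpha}\sigma^\alpha\ls\mathcal P_T+M^{-1}\sigma^\alpha.
\]
In each case the last term is absorbed when $M$ is large.
\end{proof}

\subsection{Byproduct: an expansion to all orders}
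\begin{thm}\label{expansion}
In the setting of Theorem \ref{rate}, suppose that all horizontal derivatives of $d^0$ belong to $B^{s+2}\times B^s$. Then there are $u^{(1)},u^{(2)},\ldots\in\E_T$ such that, for every $m$ and all small $\sigma$,
\[
\Big\|u^\sigma-u^0-\sum_{j=1}^m\sigma^ju^{(j)}\Big\|_{\E_T}\le C_m\sigma^{m+1}.
\]
This includes the case $T=\infty$.
\end{thm}
\begin{proof}
Differentiate \eqref{equiv} at $z=0$, with $E=0$. This shows that $H^\sigma$ is bounded in $W_TB^\rho$ for every $\rho$, uniformly for small $\sigma$. Put $\mathcal G(e)=\mathcal H_0(d^0,(0,0,e))$. Differentiating \eqref{equiv} $k$ times expresses $\nab_*^k\mathcal G(e)$ as a smooth function of $e,\dots,\nab_*^ke$. So for every $k$, $\mathcal G$ is smooth from a neighborhood of $0$ in $W_TB^{r+1+k}$ to $W_TB^{r-1+k}$.

The pair $(u^\sigma,q^\sigma)$ solves the $(0,E)$-problem with $E=(0,0,-\sigma H^\sigma)$. Therefore
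\[
H^\sigma=\mathcal G(-\sigma H^\sigma).
\]
Suppose that $H^\sigma$ equals a polynomial in $\sigma$ up to $O(\sigma^m)$ in every $W_TB^\rho$. This is true for $m=0$. By Taylor's formula for $\mathcal G$, the same then holds with $m+1$ in place of $m$. So $H^\sigma$ has an expansion to every order. Finally, $u^\sigma$ is a smooth function of $-\sigma H^\sigma\in W_TB^{r+1}$, by $(S_T)$ with $\sigma=0$. One more application of Taylor's formula completes the proof.
\end{proof}

\end{document}
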